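\documentstyle{aipproc}

\begin{document}
\title{Instability of the Affleck-Dine condensate\\ on orbits of any ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\begin{abstract}
Dark matter from Affleck-Dine baryogenesis requires the scalar condensate
to break up.  We derive an exact criterion for its long-wavelength
instability on an orbit of any ellipticity, together with an unstable band
and a lower bound on the growth rate.  The gauge-mediated potential and the
gravity-mediated potential with $K<0$ are unstable on every orbit.  For
$K>0$, where the condensate is usually taken to stay homogeneous, every
non-circular orbit is unstable as well; the growing mode separates baryons
from antibaryons.
\end{abstract}

Affleck-Dine (AD) baryogenesis~\cite{ad} asks for little beyond
supersymmetry.  Flat directions of the scalar potential carry baryon
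number, inflation leaves a large field along them, and baryon-violating
terms set this field in rotation~\cite{drt}.  The same directions support
Q-balls~\cite{coleman,ak_mssm}.  If the rotating condensate breaks up into
Q-balls, these can either survive as dark matter~\cite{ks} or produce it
when they decay~\cite{em}.  A common origin of the two kinds of matter,
reviewed in Ref.~\cite{source}, therefore depends on an instability of the
homogeneous field.

The standard condition for this instability~\cite{ks,source} is
$V''(r)<\dot\theta^2$, where $r$ and $\theta$ are the amplitude and the
phase of the field.  It holds for an amplitude that changes slowly.  The AD
mechanism, however, generically produces an elliptical orbit, on which $r$
changes by a factor of order one in each revolution.  The condition is then
unreliable.  For example, a free field satisfies it near the pericenter,
although a free field has no instability.

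Elliptical orbits have been studied on the lattice~\cite{kk,hkt}, through
the averaged pressure~\cite{jokinen}, by an expansion around a
circle~\cite{tsumagari}, and by comparison with a circular orbit of the
same amplitude~\cite{dm}.  For the quartic potential, a critical ellipticity
for parametric resonance was found numerically~\cite{co}.  The closest
analytic work is that of Hertzberg {\it et al.}~\cite{hertzberg}, who
treated the two limiting orbits, the circle and the straight line.  On a
straight line, which carries no charge, the radial and angular perturbations
decouple.  They found that a long-wavelength band usually exists for one of
the two, and that the angular one separates particles from antiparticles.
For a charged condensate in a potential steeper than quadratic, the working
assumption has remained that the field stays
homogeneous~\cite{delayed,kn}.

Here we treat all the orbits between the two limits, where the
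perturbations are coupled.  We prove three statements, (A), (B) and (C),
with no expansion in the ellipticity or in the coupling.  They concern the
linearized field equation in flat space, once the baryon-violating terms
have become negligible.  The effect of the expansion of the Universe is
estimated at the end.

Let ${\cal L}=|\partial\phi|^2-U(s)$, where $s=|\phi|^2$ and $U$ is smooth
near the orbit.  We write $\phi=(q_1+iq_2)/\sqrt2$ and
$q=r(\cos\theta,\sin\theta)$, so that $s=r^2/2$ and $V(r)=U(s)$.  Primes on
$U$ and $V$ are derivatives with respect to $s$ and $r$, respectively.  A
homogeneous field obeys $\ddot q+U'q=0$.  Its energy density $E$ and charge
density $n=r^2\dot\theta$ are conserved, and
\begin{equation}
\dot s^2=P(s)\equiv 4s\,[E-U(s)]-n^2 .
\label{P}
\end{equation}
We call an orbit {\em elliptical} if $n\neq0$ and $s$ oscillates between two
simple zeros $s_-<s_+$ of $P$.  The orbit need not close, and the ratio
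$\varepsilon=r_-/r_+$ can be anywhere in $(0,1)$.  We put $t=\theta=0$ at a
pericenter.  If $T$ is the period of $r$, and $\Phi$ is the angle swept in
one period, then $q(t+T)=e^{\Phi J}q(t)$, where $J$ is the rotation by
$\pi/2$.  The radial action satisfies
\begin{equation}
I(E,n)=\oint\dot r\,dr=\oint\frac{\sqrt P}{2s}\,ds ,
\qquad dI=T\,dE-\Phi\,dn .
\label{I}
\end{equation}
Its Hessian is the quadratic form
$\delta^2I=\delta T\,\delta E-\delta\Phi\,\delta n$ in the variables
$(\delta E,\delta n)$.

A perturbation $\xi(t)\cos({\bf k\cdot x})$ of $q$ obeys $(L-k^2)\xi=0$, with
\begin{equation}
L=-\partial_t^2-W,\qquad W=U'+2sU''\,\Pi_r ,
\end{equation}
where $\Pi_r$ projects on the direction of $q$.  Let ${\cal H}$ be the space
of functions with $\eta(t+T)=e^{\Phi J}\eta(t)$, with the scalar product
$\langle\eta,\eta'\rangle=\int_0^T\eta\cdot\eta'\,dt$.  On this space $L$ is
self-adjoint, with a discrete spectrum bounded below.  A mode
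$\xi=e^{\lambda t}\eta$ with $\eta\in{\cal H}$ exists when
\begin{equation}
(L-2\lambda\,\partial_t-\lambda^2-k^2)\,\eta=0 .
\label{pencil}
\end{equation}

The reflection $R\eta(t)=(\eta_1(-t),-\eta_2(-t))$ commutes with $L$ and
anticommutes with $\partial_t$.  It splits ${\cal H}$ into even and odd
functions.  The orbit $q$ is even.  The two Goldstone modes $\dot q$ and $Jq$
are odd and are annihilated by $L$; we call their span ${\cal G}$.  Two
numbers control the problem:
\begin{equation}
\begin{array}{l}
k_*^2=\mbox{the second lowest eigenvalue of $L$ on even functions},\\[1mm]
\omega_*^2=\max_{o\in{\cal G}}\;\|\dot o\|^2/\|o\|^2 .
\end{array}
\end{equation}
Eigenvalues are counted with multiplicity, and $k_*^2$ can have either sign.
Since $\|\dot o\|^2=\langle o,Wo\rangle$ on ${\cal G}$, the number $\omega_*^2$
is at most the largest eigenvalue of $W$ along the orbit.

\medskip\noindent
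{\bf (A)} {\em For any potential and any elliptical orbit the following
hold.

(i) $k_*^2>0$ if and only if $\delta^2I$ has a positive eigenvalue, and
$k_*^2<0$ if and only if $\delta^2I$ is negative definite.

(ii) If $k_*^2>0$, every wave number $0<k<k_*$ is unstable.  It has a real
exponent $\lambda\ge\lambda_0(k)$, where $\lambda_0$ is the positive root of
\begin{equation}
(k_*^2-k^2-\lambda_0^2)(k^2+\lambda_0^2)=4\omega_*^2\lambda_0^2 .
\label{rate}
\end{equation}
The fastest mode grows at a rate of at least $k_*^2/4\omega_*$.

(iii) If $k_*^2<0$, all modes with sufficiently small $k>0$ are bounded.}
\medskip

Thus, apart from the borderline case $k_*=0$, long waves are stable exactly
when $I$ is locally concave, that is, when $E$ is locally convex in $I$ and
$n$.  The exact dispersion relation of a circular orbit is Eq.~(\ref{rate})
with $k_*^2$ replaced by $\dot\theta^2-V''=-2sU''$ and $\omega_*$ by
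$\dot\theta$.  Statement (A) turns this relation into a bound for all orbits.
Hessian conditions for infinitely long waves are familiar from Whitham's
modulation theory~\cite{whitham}.  To reach finite $k$ we compare the even
and odd spectra, an idea due to Jones and Grillakis for standing
waves~\cite{jg}.  Related index counts for reversible orbits can be found in
Ref.~\cite{index}.

To prove (i), write $\eta=a\,e_r+r\beta\,e_\theta$ in the polar frame of the
orbit.  An even function is determined by its values on $[0,T/2]$, and
$\beta$ vanishes at both ends of this interval.  Using the equations of motion
and integrating by parts, one finds
\begin{equation}
\langle\eta,L\eta\rangle=2\int_0^{T/2}\left[\dot a^2-(V''+3\dot\theta^2)a^2
+(r\dot\beta+2\dot\theta a)^2\right]dt .
\label{form}
\end{equation}
First let $a$ also vanish at both ends.  The function $\dot r$ solves
$\ddot a+(V''+3\dot\theta^2)a=0$ and is positive inside the interval.  The first
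two terms therefore integrate to $\int\dot r^2[\partial_t(a/\dot r)]^2dt\ge0$.
The whole form can vanish only if $a=c\dot r$ and
$\beta=c(\dot\theta-\dot\theta_-)$.  Here and below, $-$ and $+$ mark the values
at $t=0$ and $t=T/2$.  Since $\dot\theta_+\ne\dot\theta_-$, the condition
$\beta(T/2)=0$ forces $c=0$.  So the form is positive on this subspace.

Next let $\delta q$ be the variation of the orbit at fixed $t$ under a change
$(\delta E,\delta n)$.  The function $\zeta=\delta q+c_1\dot q+c_2Jq$ solves
$L\zeta=0$.  Put $\tau=T/2$.  The conditions $\beta(0)=\beta(\tau)=0$ fix $c_2$
and give
\begin{equation}
c_1(\dot\theta_+-\dot\theta_-)=\dot\theta_+\,\delta\tau-\delta\Phi/2 .
\label{c1}
\end{equation}
At the two ends, $a_\pm=\delta r_\pm$, $\dot a_-=c_1\ddot r_-$ and
$\dot a_+=(c_1-\delta\tau)\ddot r_+$.  Varying $E=V(r_\pm)+n^2/2r_\pm^2$ gives
\begin{equation}
\ddot r_\pm\,\delta r_\pm=\dot\theta_\pm\,\delta n-\delta E .
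\label{ends}
\end{equation}
We extend $\zeta$ from $[0,\tau]$ to an even function.  The form~(\ref{form})
then reduces to the boundary term $2(a_+\dot a_+-a_-\dot a_-)$.  By
Eqs.~(\ref{c1}) and~(\ref{ends}) this is
\begin{equation}
2(c_1-\delta\tau)(\dot\theta_+\delta n-\delta E)
-2c_1(\dot\theta_-\delta n-\delta E)
=\delta T\,\delta E-\delta\Phi\,\delta n=\delta^2I .
\end{equation}
Equation~(\ref{ends}) also shows that $(a_-,a_+)$ takes every pair of values
exactly once.  Each even function is thus a unique sum of some $\zeta$ and a
function with $a_\pm=0$.  The two parts are orthogonal in the
form~(\ref{form}), because $L\zeta=0$ on $(0,\tau)$.  Hence $L$ has as many
negative even eigenvalues as $\delta^2I$ has negative eigenvalues, and likewise
for zero eigenvalues.  This proves (i).

To prove (ii), multiply Eq.~(\ref{pencil}) by $R$.  For real $\lambda$ the
resulting operator is symmetric.  With $\nu=k^2+\lambda^2$, its quadratic
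form on the sum of an even function $e$ and an odd function $o$ is
\begin{equation}
B_\lambda=\langle e,(L-\nu)e\rangle-\langle o,(L-\nu)o\rangle
-4\lambda\langle e,\dot o\rangle .
\end{equation}
Take $e$ orthogonal to the lowest even eigenfunction, and $o\in{\cal G}$.  Then
\begin{equation}
B_\lambda\ge(k_*^2-\nu)\|e\|^2+\nu\|o\|^2-4\lambda\omega_*\|e\|\,\|o\| .
\label{pos}
\end{equation}
The right-hand side is positive definite for $0<\lambda<\lambda_0$.  Fix one
such value, $\lambda=\lambda_1$.

The functions $f_j=e^{\omega_jtJ}(1,0)$, with $\omega_j=(\Phi+2\pi j)/T$ and
integer $j$, form a basis of the even functions.  The $Jf_j$ form a basis of
the odd ones.  Restrict $B_\lambda$ to the $N$ pairs with the smallest $|j|$.
For large $N$, the bound~(\ref{pos}) survives with arbitrarily small errors when
${\cal G}$ is replaced by its projection.  The $2N\times2N$ matrix
$B_{\lambda_1}$ then has at least $(N-1)+2=N+1$ positive eigenvalues.

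On each pair, on the other hand, $R(\partial_t+\lambda)^2$ has the eigenvalues
$\pm(\lambda^2+\omega_j^2)$.  Choose $\Lambda>\lambda_0$ with
$\Lambda^2>k^2+\max\|W\|$.  The term $W+k^2$ cannot change these signs at
$\lambda=\Lambda$, so $B_\Lambda$ has exactly $N$ positive eigenvalues.  It
follows that the matrix is singular at some
$\lambda_N\in(\lambda_1,\Lambda)$.

Let $\eta_N$ be a null vector of unit norm.  The truncated equation bounds
$\|(\partial_t+\lambda_N)^2\eta_N\|$, and hence $\|\ddot\eta_N\|$, uniformly in
$N$.  A subsequence therefore converges to a nonzero solution of
Eq.~(\ref{pencil}) with $\lambda\ge\lambda_1$.  There are at most four real
exponents at a given $k$, so letting $\lambda_1\to\lambda_0$ gives one with
$\lambda\ge\lambda_0$.

At $k=0$ the four solutions obtained by varying the orbit grow at most linearly,
so the exponents vanish as $k\to0$.  By Eq.~(\ref{rate}), this requires
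$k_*\le2\omega_*$.  We may then choose
$k^2=k_*^2/2-k_*^4/16\omega_*^2>0$, for which $\lambda_0=k_*^2/4\omega_*$.
This proves (ii).  The proof also allows one to replace $k_*$ by any positive
lower bound and $\omega_*$ by any upper bound.

To prove (iii), note that $L$ now has no even zero mode, by the count in
(i).  Odd solutions of $L\xi=0$ are fixed by two initial values, so the kernel
of $L$ is ${\cal G}$.  For $\lambda=i\omega$ the operator in
Eq.~(\ref{pencil}) is self-adjoint on the complexified ${\cal H}$.  For small
$\omega$ and $k$ one can eliminate the components orthogonal to ${\cal G}$.
What remains is a Hermitian $2\times2$ matrix, with the form
\begin{equation}
\omega^2\left[\|o\|^2-4\langle\dot o,L^{-1}\dot o\rangle\right]
-k^2\|o\|^2+O(|\omega|^3+k^3) .
\label{red}
\end{equation}

To evaluate the bracket, vary the relation $q(t+T)=e^{\Phi J}q(t)$.  One gets
$\delta q=w+t\,o$, where $w\in{\cal H}$ is even and
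$o=(\delta\Phi\,Jq-\delta T\,\dot q)/T$.  Since $\delta^2I$ is nondegenerate,
every $o\in{\cal G}$ arises in this way.  The equation $L\,\delta q=0$ reads
$Lw=2\dot o$.  The Wronskians of $\delta q$ with $\dot q$ and $Jq$ are $\delta E$
and $\delta n$, so
\begin{equation}
o\cdot\delta\dot q-\dot o\cdot\delta q
=(\delta\Phi\,\delta n-\delta T\,\delta E)/T .
\end{equation}
Integration over a period gives
$\|o\|^2-2\langle\dot o,w\rangle=-\delta^2I$.  The left-hand side is the bracket
in Eq.~(\ref{red}), which is therefore positive definite.

The matrix~(\ref{red}) is negative definite at $\omega=0$, and positive definite
at $\omega=\pm Ck$ for a large enough constant $C$.  Both of its eigenvalues
cross zero on each side of $\omega=0$.  This yields four independent solutions
with real $\omega$, and completes the proof of (A).

The potentials that give rise to Q-balls are flatter than quadratic, which means
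$U''\le0$.  For them $k_*$ can be bounded without solving an eigenvalue problem.
Define
\begin{equation}
D(t)=-2sU'',\qquad b=\min_t\,(3U'+2sU''),\qquad
\overline f=\frac{\int_0^Tsf\,dt}{\int_0^Ts\,dt} .
\end{equation}
The condition $b>0$ says that the force $V'$ falls off more slowly than
$1/r^2$.

\medskip\noindent
{\bf (B)} {\em Suppose that $b>0$ and $D\ge0$ on an elliptical orbit, with $D$
not identically zero.  Then $k_*^2>0$.  More precisely, $k_*\ge k$ whenever
$0<k^2<b$ and
\begin{equation}
\overline{\left(\frac{b}{b+D-k^2}\right)}\le1 .
\label{cond}
\end{equation}
In particular, $k_*^2\ge\min(b,\min_tD)$, and $k_*^2\ge b$ if
$b\,\overline{D^{-1}}\le1$.}
\medskip

For the proof, write $L=L_0+D\,\Pi_r$ with $L_0=-\partial_t^2-U'$.  By
Eq.~(\ref{P}), the function $y=\dot s$ solves $\ddot y+(4U'+2sU'')y=0$, and it
is positive on $(0,T/2)$.  The identity used after Eq.~(\ref{form}) then gives
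$\int\dot y^2\ge\int(4U'+2sU'')y^2$ for every $y$ that vanishes at $0$ and
$T/2$.  Apply this to each Cartesian component of an even $\eta$.  It shows that
$\langle\eta,L_0\eta\rangle\ge b\|\eta\|^2$ under the two conditions $a_\pm=0$.
Hence $L_0$ has at most two even eigenvalues below $b$.

One of them is zero, since $L_0q=0$.  Take $\eta$ orthogonal to the
eigenfunction of the other one, if it exists.  Then
\begin{equation}
\langle\eta,(L-k^2)\eta\rangle\ge(b-k^2)\|\eta\|^2+\int_0^TDa^2\,dt
-\frac{b}{\|q\|^2}\left(\int_0^Tar\,dt\right)^2 .
\end{equation}
By the Cauchy-Schwarz inequality and Eq.~(\ref{cond}), the subtracted term is
at most $\int(b+D-k^2)a^2dt$.  The right-hand side is thus nonnegative.  Only
one condition was imposed on $\eta$, so $k_*^2\ge k^2$.  At $k=0$ the
inequality~(\ref{cond}) is strict, so it holds for some $k>0$.  This proves (B).

For gauge mediation one commonly takes $U=M^4\ln(1+y)$, where now
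$y=s/M^2$~\cite{kk}.  Then $D=2M^2y/(1+y)^2$ and
$b=M^2(3+y_+)/(1+y_+)^2>0$, so every elliptical orbit is unstable.  Suppose
that the field is large, in the sense that $y_+\ge4$ and the time average of $y$
is at least 1.  Since $(1+y)^2\le1+(2+y_+)y$, one has
$b\,\overline{D^{-1}}\le(3+y_+)^2/2(1+y_+)^2<1$.  Therefore
\begin{equation}
k_*^2>\frac{M^4}{M^2+s_+}
\label{gauge}
\end{equation}
for any ellipticity.  A circular orbit of the same large amplitude has
$k_*^2\simeq2M^4/s_+$.

For gravity mediation the potential is~\cite{em}
\begin{equation}
U=m^2s\left[1+K\ln(s/M^2)\right],
\label{grav}
\end{equation}
where typically $|K|\sim0.01$--$0.1$, and the sign depends on the flat
direction.  A change of $M$ only redefines $m^2$ at fixed $Km^2$.  We choose
$M^2=s_+$ for the orbit under study, and keep $M$ fixed when the orbit is varied.

\medskip\noindent
{\bf (C)} {\em In the potential~(\ref{grav}) with $0<|K|\le2/5$, every
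elliptical orbit has $k_*^2>0$, whatever the sign of $K$.  If $K<0$, the whole
band $0<k^2<2|K|m^2$ is unstable, and the fastest mode has
\begin{equation}
\lambda\ge\frac{|K|\,m}{2\sqrt{1-|K|+2|K|\ln(1/\varepsilon)}} .
\label{negK}
\end{equation}}
\medskip

For $K<0$, one has $D=2|K|m^2$ and $b=(3-5|K|)m^2>D$.  Also,
$\omega_*^2\le U'(s_-)=m^2[1-|K|+2|K|\ln(1/\varepsilon)]$.  The claims follow
from (A) and (B).  At $k^2=2|K|m^2$, the function $\xi=q$ is an exact neutral
mode for every $\varepsilon$.

For $K>0$, we show that the determinant of $\delta^2I$ is negative.  Put
$\kappa=Km^2$.  Regard Eq.~(\ref{I}) as an integral over a clockwise loop around
$[s_-,s_+]$ in the complex $s$ plane, with $\sqrt P>0$ just above this interval.
Define $Y_j=\oint s^jP^{-3/2}ds$.  Differentiation under the integral gives
\begin{equation}
I_{EE}=-2Y_1,\qquad I_{En}=nY_0,\qquad I_{nn}=-2\oint(E-U)P^{-3/2}ds .
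\end{equation}
The potential~(\ref{grav}) obeys $sU'=U+\kappa s$.  Hence
\begin{equation}
P'=8(E-U)-4E-4\kappa s,\qquad 2P-sP'=4\kappa s^2+4Es-2n^2 .
\end{equation}
Both $P'P^{-3/2}$ and $(2P-sP')P^{-3/2}$ are total derivatives.  It follows that
$I_{nn}=-EY_0-\kappa Y_1$ and $n^2Y_0=2EY_1+2\kappa Y_2$, so that
\begin{equation}
I_{EE}I_{nn}-I_{En}^2=2\kappa\,(Y_1^2-Y_0Y_2) .
\label{det}
\end{equation}

Now write $P=-4s^2g$, where
\begin{equation}
g(s)=m^2+\kappa\ln\frac{s}{M^2}-\frac Es+\frac{n^2}{4s^2}
\end{equation}
is analytic off the negative axis.  Just above that axis,
\begin{equation}
g(-\rho+i0)=\frac1\rho\left[U(\rho)+E+\frac{n^2}{4\rho}\right]+i\pi\kappa .
\end{equation}
The bracket is positive, because $E>U(s_+)=m^2M^2$, while
$U\ge-Km^2M^2e^{-1-1/K}>-m^2M^2$.  Thus $0<\arg g<\pi/2$ there, and
$\arg g\to0$ as $\rho\to0$ or $\infty$.

Follow the boundary of the cut plane.  Neither the sides of the cut nor the large
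circle, where $g\sim\kappa\ln s$, contribute to the net change of $\arg g$.  The
small circle, where $g\sim n^2/4s^2$, contributes $4\pi$.  So $g$ has exactly two
zeros, which must be $s_\pm$.

The loop can therefore be opened up to this boundary.  On the way,
$\sqrt P=-2is\,g^{1/2}$, with $g^{1/2}>0$ for $s>s_+$.  For any real $c$,
consider the integrand $(s-c)^2P^{-3/2}$.  It is bounded near the origin, and it
falls as $|s|^{-1}(\ln|s|)^{-3/2}$ at infinity.  Both circles drop out, and the
two sides of the cut give
\begin{equation}
Y_2-2cY_1+c^2Y_0=\frac14\int_0^\infty\frac{(\rho+c)^2}{\rho^3}\;
{\rm Im}\left[g(-\rho+i0)^{-3/2}\right]d\rho .
\end{equation}
The imaginary part is negative, since $0<\arg g<\pi/2$.  The quadratic polynomial
on the left thus has $Y_0<0$ and no real root, so $Y_1^2<Y_0Y_2$.  By
Eq.~(\ref{det}), $\delta^2I$ has a positive eigenvalue.  Statement (A) then
completes the proof of (C).

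For small $K$ of either sign, the band and the rate can be found in closed form.
We work to first order in $K$ at fixed $\varepsilon$, and write vectors as complex
numbers.  At $K=0$ the orbit is
\begin{equation}
q\propto e^{imt}-x\,e^{-imt},\qquad x=\frac{1-\varepsilon}{1+\varepsilon} .
\end{equation}
The operator $L$ then has two even zero modes, $e^{\pm imt}$, and its next
eigenvalue is $8m^2$.  For $K\neq0$ we have $L=L_0-2\kappa\Pi_r$, and $q$ is an
exact eigenfunction with the eigenvalue $-2\kappa$.  The other low eigenfunction
is orthogonal to $q$, so it tends to $u=x\,e^{imt}+e^{-imt}$.

The kinetic part of $L_0$ is diagonal in the basis $f_j$, while
$U'={\rm const}-2\kappa x\cos2mt+{\rm higher\ harmonics}$.  The first-order matrix
of $L_0$ between the two zero modes therefore has the off-diagonal element
$\kappa x$.  This matrix must annihilate $(1,-x)$.  Its diagonal elements are then
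$\kappa x^2$ and $\kappa$, and its eigenvalue on $u$ is $\kappa(1+x^2)$.  Further,
\begin{equation}
\frac{\langle u,\Pi_ru\rangle}{\|u\|^2}=\frac{(1-x^2)^2}{1+x^2}
\int_0^{2\pi}\frac{d\chi}{2\pi}\,\frac{\cos^2\chi}{1+x^2-2x\cos\chi}
=\frac{1-x^2}{2} .
\end{equation}
The two lowest even eigenvalues of $L$ are thus
\begin{equation}
\mu_q=-2Km^2,\qquad \mu_u=2Km^2x^2+O(K^2) ,
\end{equation}
and $k_*^2$ is whichever of them is positive.

For $k^2$ and $\lambda$ of order $K$, project Eq.~(\ref{pencil}) on the two low
even modes and on ${\cal G}$.  At leading order, $(\mu-k^2)e=2\lambda\dot o$ and
$-k^2o=2\lambda\dot e$, with $\ddot e=-m^2e$.  Hence
\begin{equation}
\lambda^2=\frac{k^2(\mu-k^2)}{4m^2},\qquad\mu=\mu_q,\ \mu_u .
\label{disp}
\end{equation}
Since $\omega_*\to m$, the bound~(\ref{rate}) is saturated as $K\to0$.

The two branches have a simple meaning.  For $K<0$ the growing mode rescales the
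field, so energy and charge clump together.  Its maximal rate is $|K|m/2$, the
value known for a circle~\cite{kk}, for all ellipticities.  For $K>0$ the growing
mode is $u$.  Adding $\alpha u$ to the orbit changes the amplitudes $(1,x)$ of the
two rotating components by $\alpha(x,-1)$.  The energy density, proportional to
the sum of their squares, is unchanged.  The charge density, proportional to the
difference, is not.  Baryons and antibaryons thus move apart, at a maximal rate
$Kx^2m/2$.

For $x\to1$ this is the isocurvature instability of Ref.~\cite{hertzberg}, and it
resembles the polarization instability of nonlinear optics~\cite{bz}.  Statement
(C) shows that no amount of net charge removes it unless the orbit is exactly
circular.

We now estimate the effect of the expansion.  This step uses the adiabatic
approximation, and it is not part of the statements proved above.  To leading
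order in $K$ the parameter $x$ is constant, because $I$ and $n$ are diluted at the
same rate.  A mode grows while its physical momentum is redshifted through the
band.  Suppose that the Universe is dominated by inflaton oscillations and that
$K>0$.  By Eq.~(\ref{disp}), a mode that has reached the momentum $pk_*$ when the
Hubble rate is $H$ has been amplified by $e^S$, where
\begin{equation}
S\simeq\frac{Kx^2m}{H}\;p^{3/2}\int_p^1\frac{\sqrt{1-z^2}}{z^{3/2}}\,dz .
\end{equation}
For $p=1/3$ this gives $S\approx0.2\,Kx^2m/H$.  Initial perturbations of relative
size $10^{-5}$--$10^{-4}$ need $S\approx10$, so they become nonlinear at
$H\sim0.02\,Kx^2m$.

This bears on dark matter made of delayed-type Q-balls~\cite{delayed}.  In that
scenario $K>0$, and the field starts to oscillate at $\phi_{\rm osc}$ when
$H\sim m$.  It is assumed to stay homogeneous until it has dropped to the value
$\phi_{\rm eq}$ at which the gauge-mediated potential takes over.  The amplitude
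falls in proportion to $H$, so the estimate above indicates that the assumption
fails when
\begin{equation}
\frac{\phi_{\rm osc}}{\phi_{\rm eq}}>\frac{50}{Kx^2} ,
\end{equation}
unless dissipation makes the orbit circular first.  For $K=0.03$ and
$\varepsilon=0.1$ the right-hand side is about $2.5\times10^3$.  In this regime the
Q-balls would form from a field that is already inhomogeneous.  Their charges
would have to be recomputed in the nonlinear theory, which we have not attempted.

In summary, the long-wavelength stability of an elliptical AD condensate is
decided by the Hessian of its radial action.  The results for the standard
potentials are collected below, with the last two lines given to leading order in
$K$:

\begin{center}
\begin{tabular}{lll}
Potential & Unstable for & Unstable band includes \\ \hline
gauge mediation & all orbits & $k^2<M^4/(M^2+s_+)$ (large field) \\
gravity mediation, $K<0$ & all orbits & $k^2<2|K|m^2$ \\
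gravity mediation, $K>0$ & all non-circular orbits & $k^2<2Km^2x^2$
\end{tabular}
\end{center}

\noindent
The first two lines put the instability behind Q-ball dark matter on the same
footing for elliptical orbits as for circular ones.  The third shows that a
positive $K$ does not keep the condensate homogeneous.

\end{document}
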